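# Smoother Bunching, Sharper Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertanha, McCallum, and Seegert bound the elasticity at a kink when the density of unobserved ability has a bounded slope. This paper derives the sharp identified set when the derivative of any order $m$ is bounded. Their bounds are the case $m=1$. For $m=2$, the set is explicit for all data and can be disconnected. For every $m$, two matrix inequalities describe the set when the bunching mass $B$ is below an explicit level, and the set is unbounded exactly when $B$ is at least a critical mass $B_\infty$. If $B\ne B_\infty$, the set is a finite union of intervals with algebraic endpoints, generated by splines with $O(\log(1/|B-B_\infty|))$ pieces. For every $m\ge3$, this logarithm is optimal and no single closed form covers all data. For $m=3$ and $B=B_\infty$, the set can have infinitely many components.

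## 1 Introduction

When a marginal tax rate rises at a threshold, all agents in an interval of abilities choose the same income. The length of that interval is proportional to the elasticity of income. The data reveal the interval's probability and the density of ability on both sides of it, but not the density inside it. Any conclusion about the elasticity therefore rests on a restriction on that density (Blomquist et al., 2021).

Saez (2010) takes the missing density to be linear, and Chetty et al. (2011) fit a polynomial. Bertanha, McCallum, and Seegert (2023), henceforth BMS, assume only that its slope is at most $M$ in absolute value. Their Theorem 2 gives closed-form bounds that are sharp for this class. The bounds use the heights of the observed density at the kink and nothing else about its shape. In their application, the upper bound for self-employed married filers is infinite at both tabulated values of $M$.

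This paper solves the problem for a bound on the derivative of any order $m$. The constant $M$ then measures how far the density may depart from a polynomial of degree $m-1$. There are three contributions.

The first contribution is the sharp identified set at every order (Theorem 1). Below an explicit level of bunching, the set is described by two Hankel matrices built from the bunching mass and the one-sided derivatives of the observed density. We also characterize the exact mass $B_\infty$ at which the upper bound becomes infinite. Under a curvature bound, every case has a closed form (Corollary 1).

The second contribution concerns the remaining cases, where the requirement that a density be nonnegative matters. For $m=1$, the lowest candidate density can be truncated at zero. For higher orders, truncation destroys smoothness. We show that the problem is still finite-dimensional whenever $B\neq B_\infty$, with a dimension that grows only logarithmically as $B$ approaches $B_\infty$ (Theorem 2).

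The third contribution settles whether each order has a single formula that is valid for all data, as in BMS. Such a formula exists if and only if $m\le2$. We also show that the logarithm in Theorem 2 is optimal and that the exception $B=B_\infty$ cannot be removed (Theorem 3).

Several papers have extended bunching bounds in other directions. Goff (2026) allows heterogeneous responses under concavity restrictions. Pollinger (2024) and Song (2025) obtain point identification from analytic densities. Song also derives bounds from envelopes of the counterfactual distribution that the researcher supplies, and recovers the BMS bounds in this way. Huang (2026) finds the order of the worst-case diameter of the identified set for shrinking kinks and Hölder exponents up to one. We know of no earlier derivation of the sharp set for any $m\ge2$.

The tools for the problem without nonnegativity are classical, and Lemma 2 collects them. Spline envelopes are due to Gaffney and Powell (1976), Micchelli et al. (1976), and Goodman and Lee (1978). The matrix conditions come from the Markov moment problem (Krein and Nudelman, 1977). Korobov and Sklyar (1987) and Haddad and Halder (2021) study the corresponding control problem. The case $m=2$ resembles jerk-limited motion planning, where feasible durations are known to have gaps (Berscheid and Kröger, 2021).

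The obstruction behind Theorem 3 is the chattering found by Fuller (1963) and Robbins (1980), in which an optimal control switches infinitely often in finite time. Wang et al. (2024) solve a control problem that corresponds to Problem (4) below with $m=3$. Caponigro et al. (2018) study approximations that avoid chattering.

Section 2 states the model, and Section 3 reduces identification to interpolation. Section 4 gives the bounds, Section 5 illustrates them, and Section 6 concludes. All proofs are in Appendix A.

## 2 Utility Maximization Subject to a Kinked Constraint

### 2.1 Model Setup and Solution

We use the model of Saez (2010) in the notation of BMS. An agent with ability $N^*$ chooses income $Y$ to maximize after-tax income minus $\frac{N^*}{1+1/\varepsilon}(Y/N^*)^{1+1/\varepsilon}$, where $\varepsilon>0$ is the elasticity. The marginal tax rate rises from $t_0$ to $t_1$ at $Y=K$. Let $y$, $n^*$, and $k$ be the logarithms of $Y$, $N^*$, and $K$, and let $s_j=\log(1-t_j)$. The solution is

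$$
y=\begin{cases}
n^*+\varepsilon s_0, & n^*<k-\varepsilon s_0,\\
k, & k-\varepsilon s_0\le n^*\le k-\varepsilon s_1,\\
n^*+\varepsilon s_1, & n^*>k-\varepsilon s_1.
\end{cases}\tag{1}
$$

The researcher knows the bunching mass $B=\mathbb P(y=k)$, which we take to be positive, and the density $f_y$ of $y$ away from $k$.

### 2.2 Smoothness of the Unobserved Distribution

Fix an integer $m\ge1$ and $M\in(0,\infty)$. For an interval $I$, let $\mathcal W(I)$ be the set of functions on $I$ whose derivative of order $m-1$ exists and is Lipschitz with constant $M$. Such functions satisfy $|g^{(m)}|\le M$ almost everywhere.

The sharp identified set $\Upsilon_m$ consists of every $e>0$ for which some density of $n^*$ in $\mathcal W(\mathbb R)$ generates the distribution of $y$ through (1) with $\varepsilon=e$. It is convenient to work with the length $h=e(s_0-s_1)$ of the bunching interval, so we define

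$$\mathcal H=(s_0-s_1)\Upsilon_m .$$

The set is empty unless the following testable condition holds, and we maintain it throughout.

**Assumption 1.** *The density $f_y$ belongs to $\mathcal W$ on $(-\infty,k)$ and on $(k,\infty)$.*

## 3 Identification

### 3.1 Bridging the Bunching Interval

The *jet* of $g$ at $x$ is $Jg(x)=(g(x),\dots,g^{(m-1)}(x))$. For $v=(v_0,\dots,v_{m-1})$, let $P_v(x)=\sum_j v_jx^j/j!$, and define the mirror image $\check v$ by $\check v_j=(-1)^jv_j$. The data identify the one-sided jets

$$a=Jf_y(k^-),\qquad b=Jf_y(k^+).$$

A *bridge* of length $h$ from $a$ to $b$ is a function $g\in\mathcal W[0,h]$ with $Jg(0)=a$ and $Jg(h)=b$. Its *area* is $\int_0^hg$. Bridges go from $a$ to $b$ unless stated otherwise, and they may take negative values.

**Lemma 1.** *$h\in\mathcal H$ if and only if there is a nonnegative bridge of length $h$ and area $B$.*

### 3.2 Envelopes

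Set $a_{-1}=0$ and $b_{-1}=B$. Define polynomials in $h$ by

$$
c_j=\frac{h^{j+1}}{2(j+1)}+\frac{j!}{2M}\Big(b_{m-1-j}-\sum_{i=0}^ja_{m-1-j+i}\frac{h^i}{i!}\Big),\qquad 0\le j\le m,\tag{2}
$$

$$
\mu_0=1,\qquad \mu_n=\frac1n\sum_{j=1}^n j\,c_{j-1}\,\mu_{n-j},\qquad 1\le n\le m+1.\tag{3}
$$

Arrange them in the Hankel matrices

$$
\begin{aligned}
L_{2r}&=(\mu_{i+j})_{i,j=0}^r, & U_{2r}&=(h\mu_{i+j+1}-\mu_{i+j+2})_{i,j=0}^{r-1},\\
L_{2r+1}&=(\mu_{i+j+1})_{i,j=0}^r, & U_{2r+1}&=(h\mu_{i+j}-\mu_{i+j+1})_{i,j=0}^{r}.
\end{aligned}
$$

We write $\succeq0$ for positive semidefinite and set $\det U_0=1$.

**Lemma 2.** *Fix $h>0$.*

*(i) A bridge exists if and only if $L_m,U_m\succeq0$. A bridge with area $B$ exists if and only if $L_{m+1},U_{m+1}\succeq0$.*

*(ii) If a bridge exists, all bridges lie pointwise between two bridges $\underline g_h\le\overline g_h$. The $m$th derivative of each of these envelopes equals $\pm M$ and changes sign at most $m$ times. Their areas $\underline A(h)$ and $\overline A(h)$ satisfy*

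$$
\underline A(h)=B-\frac{2M}{m!}\frac{\det L_{m+1}}{\det L_{m-1}},\qquad
\overline A(h)=B+\frac{2M}{m!}\frac{\det U_{m+1}}{\det U_{m-1}}
$$

*whenever the denominators are nonzero. The value of $B$ cancels in both expressions.*

*(iii) If a bridge exists, $\overline A(h)-\underline A(h)\le 2Mh^{m+1}/(4^mm!)$. If $P_a$ is a bridge, the two areas are $\int_0^hP_a\pm Mh^{m+1}/(4^mm!)$.*

### 3.3 The Role of Nonnegativity

Let $A^+(h)$ be the least area of a nonnegative bridge of length $h$, with $A^+(h)=\infty$ if there is none. A long bridge has a small area only if it comes down to zero. The least area needed to do so from a jet $v$ is

$$
V(v)=\inf\Big\{\int_0^\infty g:\ g\in\mathcal W[0,\infty),\ g\ge0,\ Jg(0)=v\Big\}.\tag{4}
$$

Call $v$ *viable* if $P_v(x)+Mx^m/m!\ge0$ for all $x\ge0$.

**Lemma 3.** *$V(v)$ is finite if and only if $v$ is viable. In that case, (4) has a unique minimizer $g_v$, which vanishes from some point on. The first such point satisfies $\tau(v)\le C(V(v)/M)^{1/(m+1)}$, where $C$ depends only on $m$. Every $g$ that is feasible in (4) satisfies $\int_0^{\tau(v)}g\ge V(v)$.*

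## 4 Solutions

### 4.1 Sharp Nonparametric Bounds

Two pairs of thresholds organize the result. Let $[0,x_-]$ be the largest interval starting at zero on which $P_a(x)-Mx^m/m!\ge0$. Define $x_+$ in the same way from $\check b$. The first pair is

$$
h_0=x_-+x_+,\qquad B_0=\int_0^{x_-}\!\Big(P_a(x)-\frac{Mx^m}{m!}\Big)dx+\int_0^{x_+}\!\Big(P_{\check b}(x)-\frac{Mx^m}{m!}\Big)dx .
$$

The second pair is

$$
h_\infty=\tau(a)+\tau(\check b),\qquad B_\infty=V(a)+V(\check b).
$$

Finally, let $\mathcal H^*=\{h>0: L_{m+1}\succeq0,\ U_{m+1}\succeq0\}$.

**Theorem 1.** *Let $m\ge1$. If $B_\infty=\infty$, then $\mathcal H$ is empty. Otherwise, $\mathcal H$ is closed and*

$$
\mathcal H=\{h>0:\ A^+(h)\le B\le\overline A(h)\}\subseteq\mathcal H^*.\tag{5}
$$

*(i) The sets $\mathcal H$ and $\mathcal H^*$ agree on $(0,h_0]$ and at every $h$ with $\underline g_h\ge0$. If $B<B_0$, then*

$$\mathcal H=\mathcal H^*\cap(0,h_0),$$

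*and every boundary point of $\mathcal H$ is a root of $\det L_{m+1}$ or $\det U_{m+1}$. These are polynomials in $h$ of degree $\lfloor(m+2)^2/4\rfloor$.*

*(ii) $A^+(h)=B_\infty$ for all $h\ge h_\infty$. If $B<B_\infty$, then $\mathcal H\subset(0,h_\infty)$. If $B\ge B_\infty$, then $\mathcal H$ contains every*

$$h\ge h_\infty+\big[4^mm!\,(B-B_\infty)/M\big]^{1/(m+1)}.$$

*In particular, the identified set is unbounded if and only if $B\ge B_\infty$.*

For $m=1$, the thresholds coincide: $h_0=h_\infty=(a_0+b_0)/M$ and $B_0=B_\infty=(a_0^2+b_0^2)/2M$. The matrix inequalities become

$$\Big|B-\frac{h(a_0+b_0)}2\Big|\le\frac{Mh^2}4-\frac{(b_0-a_0)^2}{4M},$$

and solving for $h$ gives Theorem 2 of BMS.

For $m=2$, every ingredient is explicit. Let $d_1=b_1-a_1$ and $d_0=h(a_1+b_1)/2-(b_0-a_0)$. With the convention $0/0=0$, define

$$
T=\frac{h(a_0+b_0)}2-\frac{h^2d_1}8,\qquad
R_\pm=\frac{Mh^3}{24}-\frac{(Mh\mp d_1)^3}{96M^2}-\frac{d_0^2}{2(Mh\mp d_1)}.
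$$

Also let $\omega_a=(Ma_0+a_1^2/2)^{1/2}$ and $\omega_b=(Mb_0+b_1^2/2)^{1/2}$.

**Corollary 1.** *Let $m=2$. If $a_1<-\sqrt{2Ma_0}$ or $b_1>\sqrt{2Mb_0}$, then $\mathcal H$ is empty. Otherwise,*

$$
h_\infty=\frac{a_1-b_1+2\omega_a+2\omega_b}M,\qquad
B_\infty=\frac{\omega_a^3+\omega_b^3+M(a_0a_1-b_0b_1)+(a_1^3-b_1^3)/3}{M^2},
$$

*and $h>0$ belongs to $\mathcal H$ if and only if*

$$
d_1^2+4M|d_0|\le M^2h^2,\qquad B\le T+R_+,\qquad
B\ge\begin{cases}T-R_-, & h\le h_\infty,\\ B_\infty, & h>h_\infty.\end{cases}
$$

Every endpoint in Corollary 1 solves an equation of degree at most four. The set need not be an interval, as Section 5 shows.

### 4.2 Bounds When Nonnegativity Binds

For $m\ge3$ and $B\ge B_0$, it remains to describe $\mathcal H$ between $h_0$ and $h_\infty$. Say that a bridge has $N$ *pieces* if

$$
g(x)=P_a(x)+\sum_{i=1}^N\frac{u_i}{m!}\big[(x-x_{i-1})_+^m-(x-x_i)_+^m\big]
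$$

for some $0=x_0\le\dots\le x_N=h$ and $u_i\in[-M,M]$. Let

$$\Lambda=\log\frac{B+B_\infty}{|B-B_\infty|}.$$

**Theorem 2.** *For each $m\geq 1$ there is a constant $C_m$ with the following property. Suppose $B\ne B_\infty<\infty$ and $N\ge C_m(1+\Lambda)$. Then $h\in\mathcal H$ if and only if there is a nonnegative bridge of length $h$ and area $B$ with $N$ pieces. Consequently, $\mathcal H$ is a finite union of closed intervals, possibly degenerate or unbounded, whose finite endpoints are algebraic over $\mathbb Q(a,b,B,M)$.*

The same $N$ works for all candidate elasticities, and it depends on the data only through $B/B_\infty$. The proof also shows that bridges with $N$ pieces approximate $A^+(h)$ with an error that is exponentially small in $N$. That approximation applies when $B=B_\infty$ as well.

It is natural to ask for a bound on $N$ that does not involve $\Lambda$, or for any other single formula. Define a *closed-form criterion* as a finite statement about $(a,b,B,h)$ built from real constants, addition, multiplication, the exponential function, inequalities, logical connectives, and quantifiers over real numbers. This definition allows roots, logarithms, and finite-dimensional optimization of such expressions.

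**Theorem 3.** *Let $m\ge3$ and $M>0$.*

*(i) There are a constant $\kappa_m>0$ and a sequence of distributions generated by the model, with $B<B_\infty$ and $\Lambda\to\infty$, for which the test in Theorem 2 rejects the true elasticity unless $N\ge \kappa_m\Lambda$.*

*(ii) No closed-form criterion is equivalent to $h\in\mathcal H$ for all distributions that satisfy Assumption 1, even among those with $a_0,b_0>0$.*

*(iii) For $m=3$, there is a distribution with $B=B_\infty$ whose identified set has infinitely many connected components.*

The reason is that, for $m\ge3$, the cheapest way for a density to come to rest at zero can touch zero infinitely many times.

### 4.3 Log Densities and Friction Errors

The envelopes in Lemma 2 are pointwise, so they also handle restrictions on the log density. With $m=2$ and $m=3$, such restrictions describe neighborhoods of the Pareto and lognormal shapes for ability. Diffuse bunching within a known window is covered as well.

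**Corollary 2.** *(i) Replace $f_{n^*}$ and $f_y$ by their logarithms in the smoothness restriction, in Assumption 1, and in the definition of $a$ and $b$. Then $h$ is in the sharp set if and only if $L_m,U_m\succeq0$ and $\int_0^h\exp\underline g_h\le B\le\int_0^h\exp\overline g_h$.*

*(ii) Suppose agents with $y\in[k-\delta_-,k+\delta_+]$ may be recorded anywhere in that window, and all others are recorded exactly. Impose Assumption 1 outside the window. Compute $\mathcal H$ from the outer jets at its edges and its total mass. Then the sharp set is $\{e>0: e(s_0-s_1)+\delta_-+\delta_+\in\mathcal H\}$.*

## 5 Numerical Illustration

Suppose the observed density is flat at the kink, so that $a=b=(f_0,0,\dots,0)$. To compare orders, set $M=m!f_0/\ell^m$. At every order, the lower Taylor bound $f_0-Mx^m/m!$ then reaches zero at the same distance $\ell$. Let $\beta=B/(f_0\ell)$, and let $r=hf_0/B$ be the ratio of a candidate elasticity to the trapezoidal estimate.

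Here $h_0=2\ell$ and $B_0=2f_0\ell m/(m+1)$. If $\beta<2m/(m+1)$, Theorem 1(i) and Lemma 2(iii) give the sharp set

$$\{0<r<2/\beta:\ |1-r|\le r(\beta r/4)^m\}.$$

For $m=1$, the set is unbounded when $\beta\ge1$. For $m=2$, Corollary 1 gives $h_\infty=2\sqrt2\,\ell$ and $B_\infty=\sqrt2f_0\ell$.

**Table 1: Sharp Sets for the Elasticity Relative to the Trapezoidal Estimate**

| | $m=1$ (BMS) | $m=2$ | $m=3$ |
|---|---|---|---|
| $\beta=1/2$ | $[0.899,\,1.172]$ | $[0.985,\,1.016]$ | $[0.998,\,1.002]$ |
| $\beta=1$ | $[0.828,\,\infty)$ | $[0.947,\,1.078]$ | $[0.985,\,1.017]$ |
| $\beta=\sqrt2$ | $[0.783,\,\infty)$ | $[0.907,\,1.236]\cup[2,\,\infty)$ | $[0.962,\,1.055]$ |

A higher-order restriction can replace an unbounded set with a short interval. The columns rest on different assumptions, so this gain reflects additional information about the density. A researcher who accepts several of the restrictions may intersect the sets.

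## 6 Conclusion

The BMS bounds are the first member of a family of sharp identified sets indexed by the order of smoothness. The first two members have closed forms for all data. The others have closed forms below an explicit bunching mass and finite algebraic descriptions at every mass but one, and no single formula covers them.

The analysis concerns population identification at integer orders. As in BMS, the researcher must choose $M$. We have not computed $C_m$, and we do not treat sampling error in the one-sided derivatives.

## A Appendix

The letters $c$ and $C$ without subscripts denote positive constants that depend only on $m$ and may change between occurrences. A *cutoff* is a smooth function with values in $[0,1]$. Three facts are used repeatedly.

- **Taylor's inequality.** Every $g\in\mathcal W$ satisfies $|g(x)-P_{Jg(0)}(x)|\le M|x|^m/m!$, and similarly for its derivatives.
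- **Compactness.** By Arzelà–Ascoli, a sequence in $\mathcal W$ with bounded jets at one point has a subsequence that converges locally in $C^{m-1}$ to an element of $\mathcal W$.
- **Rescaling.** The map $g\mapsto g(\sigma\,\cdot)/(M\sigma^m)$ sets $M=1$, divides lengths by $\sigma$, and divides areas by $M\sigma^{m+1}$. No estimate below uses that a density has total mass one.

### A.1 Reduction to Bridges - Proof of Lemma 1 and Corollary 2

Given $e$ and a density $f$ for $n^*$, let $g(x)=f(k-es_0+x)$. By (1), the pair generates the distribution of $y$ if and only if

$$g(x)=f_y(k+x)\ \ (x<0),\qquad \int_0^hg=B,\qquad g(x)=f_y(k+x-h)\ \ (x>h).$$

Functions in $\mathcal W$ on adjacent intervals join to form a function in $\mathcal W$ exactly when their jets agree at the junction. The joined function has total mass one. This proves Lemma 1. It also shows that every nonnegative bridge extends to a nonnegative element of $\mathcal W(\mathbb R)$, and we use this extension below.

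For Corollary 2(i), the same argument asks for a bridge with $\int\exp g=B$. By Lemma 2, this integral lies between its values at the two envelopes. Their convex combinations attain every value in between.

For Corollary 2(ii), the unobserved interval is $[k-\delta_--es_0,\,k+\delta_+-es_1]$, and its mass is that of the window. There is no further restriction, because the agents in it can be assigned any distribution of recorded incomes within the window. $\square$

### A.2 Envelopes - Proof of Lemma 2

**Part (i).** The formula $w(x)=\frac12(1+g^{(m)}(h-x)/M)$ matches functions $g\in\mathcal W[0,h]$ with $Jg(0)=a$ to measurable functions $w:[0,h]\to[0,1]$. By Taylor's formula with integral remainder, $Jg(h)=b$ if and only if $\int x^jw=c_j$ for all $j<m$. Likewise, the area is $B$ if and only if $\int x^mw=c_m$.

Let $S=[0,\alpha_0]\cup\bigcup_{i=1}^r[\beta_i,\alpha_i]$ with $0\le\alpha_0<\beta_1<\alpha_1<\dots<\beta_r<\alpha_r\le h$. For large $z$,

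$$
\frac1z\exp\int_S\frac{dx}{z-x}=\frac{\prod_{i=1}^r(z-\beta_i)}{\prod_{i=0}^r(z-\alpha_i)}=\sum_{i=0}^r\frac{\pi_i}{z-\alpha_i}.
$$

The weights $\pi_i$ sum to one, and they are positive because the zeros and poles interlace. Conversely, every finitely supported probability on $[0,h]$ arises in this way, since the sum on the right has exactly one zero between consecutive atoms. Expanding in $1/z$ shows that (3) maps the moments of the indicator of $S$ to the moments of this probability.

For each $n$, the map $(c_0,\dots,c_{n-1})\mapsto(\mu_1,\dots,\mu_n)$ is a triangular polynomial homeomorphism. Indicators of such sets $S$ are weak-* dense among the functions $w$, and finitely supported probabilities are weakly dense among all probabilities. Both moment sets are compact. Hence $(c_0,\dots,c_{n-1})$ are the moments of some $w$ if and only if $(\mu_0,\dots,\mu_n)$ are the moments of a probability on $[0,h]$.

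The truncated Hausdorff moment theorem states that the latter holds if and only if $L_n,U_n\succeq0$ (Karlin and Studden, 1966, Chapter IV). Take $n=m$ and $n=m+1$.

**Part (ii).** By compactness, there are bridges of largest and of smallest area. Let $g$ be either one. Its vector of $m+1$ moments lies on the boundary of the convex moment set. A supporting hyperplane gives a nonzero polynomial $\phi$ of degree at most $m$ such that $g^{(m)}=M\operatorname{sign}\phi$ almost everywhere.

Let $g_1$ be any bridge and $D=g-g_1$. Then $\phi D^{(m)}\ge0$, and $D$ has zero jets at both ends. If a nonzero Lipschitz function vanishes at both ends and changes sign $r$ times, its derivative changes sign at least $r+1$ times. So if $D$ changed sign, $D^{(m)}$ and hence $\phi$ would change sign at least $m+1$ times, which is impossible. Thus $D$ has one sign, namely that of $\int D$. This makes $g$ an envelope.

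The area $B$ enters $L_{m+1}$ and $U_{m+1}$ only in their last diagonal entries, with coefficients $m!/2M$ and $-m!/2M$. Deleting the last row and column leaves $L_{m-1}$ and $U_{m-1}$, which are positive semidefinite when a bridge exists. The area formulas follow from part (i) by taking Schur complements.

**Part (iii).** Korkine and Zolotareff (1873) show that the least $L^1[0,h]$ norm of a monic polynomial of degree $m$ is $h^{m+1}/4^m$. The sign of the minimizer $\psi$ is orthogonal to all polynomials of lower degree.

If $D$ is a bridge from $0$ to $0$, then $\int D=\frac{(-1)^m}{m!}\int\psi D^{(m)}$. Therefore $|\int D|\le Mh^{m+1}/(4^mm!)$, and $D^{(m)}=\pm M\operatorname{sign}\psi$ defines bridges that attain the bound. Half the difference of any two bridges is a bridge from $0$ to $0$. If $P_a$ is a bridge, the bridges are exactly the functions $P_a+D$. $\square$

### A.3 Descent to Zero - Proof of Lemma 3

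Measure the size of a jet by the length

$$\rho(v)=\max_{0\le j<m}(|v_j|/M)^{1/(m-j)},\qquad \rho_g(x)=\rho(Jg(x)).$$

**Lemma A.1.** *(a) If $g\in\mathcal W$ and $\rho=\rho_g(x)>0$, then $g$ has at most $m-1$ zeros in $[x,x+\rho/6]$, and the integral of $|g|$ over that interval is at least $cM\rho^{m+1}$.*

*(b) There is a constant $C_0$, depending only on $m$, such that the following holds. If $v$ is viable, $\ell>0$, and $\rho(v)\le\ell$, there is a nonnegative bridge from $v$ to $0$ of length $C_0\ell$. In particular, $V(v)\le CM\rho(v)^{m+1}$.*

*(c) Let $g\in\mathcal W(\mathbb R)$ be nonnegative, $p<q$, $\ell>0$, and $\rho_g(p),\rho_g(q)\le\ell$. There is a nonnegative bridge on $[p,q]$ from $Jg(p)$ to $Jg(q)$ with $2m+3$ pieces and area at most $CM\ell^{m+1}$.*

**Proof.** (a) Rescale and translate so that $M=\rho=1$ and $x=0$. Some $j<m$ has $|g^{(j)}(0)|=1$, and Taylor's inequality gives $|g^{(j+1)}|<3$ on $[0,1/6]$. Hence $|g^{(j)}|\ge1/2$ there, and Rolle's theorem allows at most $j$ zeros. The functions in question form a compact set that excludes zero, which gives the bound on the integral.

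(b) Rescale so that $M=C_0\ell=1$. Then $|v_j|\le1/C_0$ for all $j$, provided $C_0\ge1$. Fix a cutoff $\chi$ that equals one on $[0,1/2]$ and zero near $1$. Let

$$\gamma(x)=\frac{x^m-(x-\delta)_+^m}{m!}.$$

Beyond $\delta$, this is a polynomial with coefficients of order $\delta$. Choose $\delta<1/2$ so that $|(\chi\gamma)^{(m)}|\le1/2$ on $[1/2,1]$. Then choose $C_0$ so that $|(\chi P_v)^{(m)}|\le1/2$ and $|P_v|\le\delta^m/m!$ on $[0,1]$.

The function $\chi(P_v+\gamma)$ is a bridge from $v$ to $0$. It is nonnegative on $[0,\delta]$ by viability, and on $[\delta,1]$ because $\gamma\ge\delta^m/m!$ there. Taylor's inequality at the right end bounds its area by one.

(c) If $q-p\le2C_0\ell$, take the upper envelope, which lies above $g$. Otherwise, note that the jets of $g$ and their mirror images are viable. Use the upper envelope from $Jg(p)$ to $0$ on $[p,p+C_0\ell]$, the upper envelope from $0$ to $Jg(q)$ on $[q-C_0\ell,q]$, and zero in between. These envelopes are nonnegative by (b). In both cases, Taylor's inequality bounds the area. $\square$

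Call an interior point a *switch* of $g$ if it has no neighborhood on which $g^{(m)}$ is almost everywhere equal to $M$, and none on which it is almost everywhere equal to $-M$. A nonnegative bridge of least area is called *minimal*.

**Lemma A.2.** *Fix the end jets and the length. If a nonnegative bridge exists, there is a unique minimal bridge $g$. It has at most $m$ switches in any open interval on which it is positive, and $g^{(m)}\in\{-M,0,M\}$ almost everywhere.*

**Proof.** Existence follows from compactness. Suppose $g>0$ on a compact interval $I$. Let $g_I\le g$ be the lower envelope on $I$ for the jets of $g$ at its ends. For small $\lambda>0$, the bridge $(1-\lambda)g+\lambda g_I$ is nonnegative on $I$. Minimality forces $g=g_I$ there, which bounds the number of switches.

The derivative of a locally Lipschitz function vanishes almost everywhere on its zero set. Applying this $m$ times gives $g^{(m)}=0$ almost everywhere on $\{g=0\}$.

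If $g_1$ and $g_2$ are minimal, so is their average. Where the average is positive, its $m$th derivative is $\pm M$, so $g_1^{(m)}=g_2^{(m)}$. Where it is zero, both functions vanish. Hence $g_1^{(m)}=g_2^{(m)}$ almost everywhere, and $g_1=g_2$. $\square$

We now prove Lemma 3. Viability is necessary by Taylor's inequality and sufficient by Lemma A.1(b). A minimizer $g$ exists by compactness and Fatou's lemma. Each tail of $g$ is also a minimizer, so $R(x)=\int_x^\infty g$ equals $V(Jg(x))$. Lemma A.1 gives

$$
cM\rho_g(x)^{m+1}\le R(x)-R\big(x+\rho_g(x)/6\big)\le R(x)\le CM\rho_g(x)^{m+1}.\tag{A.1}
$$

Set $x_0=0$ and $x_{i+1}=x_i+\rho_g(x_i)/6$. Then $R(x_i)\le(1-c)^iV(v)$ and $x_{i+1}-x_i\le C(R(x_i)/M)^{1/(m+1)}$. The $x_i$ therefore converge to a point no larger than $C(V(v)/M)^{1/(m+1)}$, beyond which $g=0$. Any two minimizers are minimal bridges from $v$ to $0$ on a long interval, so they coincide.

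Finally, let $f$ be feasible in (4) and let $\delta>0$. Take a cutoff $\chi$ that equals one on $[0,\tau(v)]$ and zero beyond $\tau(v)+\delta$. Since $g_v$ vanishes beyond $\tau(v)$, the function $(1-\lambda)g_v+\lambda\chi f$ is feasible for small $\lambda>0$. Hence $V(v)\le\int\chi f\le\int_0^{\tau(v)+\delta}f$. Let $\delta\to0$. $\square$

### A.4 Sharp Bounds - Proof of Theorem 1 and Corollary 1

If a nonnegative bridge exists, its extension to $\mathbb R$ shows that $a$ and $\check b$ are viable, so $B_\infty<\infty$. The upper envelope is then nonnegative too. Convex combinations of it and the minimal bridge attain every area in $[A^+(h),\overline A(h)]$. Lemmas 1 and 2 now give (5). Compactness shows that $\mathcal H$ is closed, and a limit of its points is positive because $B>0$.

**Part (i).** Every bridge satisfies

$$g(x)\ge P_a(x)-Mx^m/m!,\qquad g(h-x)\ge P_{\check b}(x)-Mx^m/m!.$$

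So every bridge is nonnegative if $h\le h_0$. The same is true if $\underline g_h\ge0$. If $h\ge h_0$, the two inequalities show that every nonnegative bridge has area at least $B_0$. This proves the claims about the sets.

When $B<B_0$, a boundary point of $\mathcal H$ lies in $\mathcal H^*\cap(0,h_0)$. The two matrices cannot both be positive definite there, so one determinant vanishes.

By (2) and (3), $\mu_n=\mu_n^0h^n+O(h^{n-1})$, where $\sum_n\mu_n^0z^n=(1-z)^{-1/2}$. The $\mu_n^0$ are the moments of the arcsine distribution on $[0,1]$, whose Hankel matrices are positive definite. The degree of each determinant is therefore the sum of the degrees on its diagonal, which is $\lfloor(m+2)^2/4\rfloor$.

**Part (ii).** Let $h\ge h_\infty$. The function $g_a(x)+g_{\check b}(h-x)$ is a nonnegative bridge with area $B_\infty$. The last claim of Lemma 3, applied at both ends, shows that no nonnegative bridge has a smaller area.

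This bridge vanishes on an interval of length $h-h_\infty$. Inserting the upper envelope from $0$ to $0$ there gives

$$\overline A(h)\ge B_\infty+\frac{M(h-h_\infty)^{m+1}}{4^mm!}.$$

The remaining claims follow from (5). $\square$

**Proof of Corollary 1.** The two inequalities at the start of the corollary are the failures of viability of $a$ and $\check b$. Suppose neither holds.

Place the origin at the midpoint of the interval. A function in $\mathcal W$ with left jet $a$ is a bridge if and only if $\int g''=d_1$ and $\int xg''=d_0$. Its area is then $T+\frac12\int x^2g''$. Write $g''=\pm M(1-2w)$ with $0\le w\le1$. The conditions become

$$\int w=\ell:=\frac{Mh\mp d_1}{2M},\qquad \int xw=\mp\frac{d_0}{2M}.$$

Such a $w$ exists if and only if $|d_0|\le M\ell(h-\ell)$, that is, $d_1^2+4M|d_0|\le M^2h^2$. The indicator of an interval minimizes $\int x^2w$, with value $\ell^3/12+d_0^2/(4M^2\ell)$. Hence $\overline A=T+R_+$ and $\underline A=T-R_-$.

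Next, start from the jet $a$ at zero. Let $g''=-M$ for a length $(a_1+\omega_a)/M\ge0$, and then $g''=M$ for a length $\omega_a/M$. This function is nonnegative and ends at the zero jet. If $f$ is feasible in (4), then $f-g$ is nonnegative on the first interval. On the second interval it is concave with nonnegative end values. So $f\ge g$, and $g=g_a$. Integration gives

$$\tau(a)=\frac{a_1+2\omega_a}M,\qquad V(a)=\frac{\omega_a^3+Ma_0a_1+a_1^3/3}{M^2}.$$

The same formulas apply to $\check b$.

Finally, suppose a bridge has a negative minimum $-\eta$ at $x$. The existence condition for a bridge from $a$ to $(-\eta,0)$ gives $Mx\ge|a_1|$ and $(Mx-a_1)^2\ge4\omega_a^2+4M\eta$. Thus $x>\tau(a)$, and likewise $h-x>\tau(\check b)$. So all bridges are nonnegative when $h\le h_\infty$. Theorem 1 completes the proof. $\square$

### A.5 Finitely Many Pieces - Proof of Theorem 2

For $m=1$, the minimal bridge is $\max(\underline g_h,0)$ and has three pieces. For $m\ge2$ we need two lemmas. In both, $M=1$, $g$ is the minimal bridge of length $h$, its area is $A$, and $A,B_\infty\le1$.

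**Lemma A.3.** *If $g$ has $2m$ switches in an interval of length $\ell\le1$, then $A\le B_\infty+C\ell$.*

**Proof.** Let the switches be $\xi_1<\dots<\xi_{2m}$, and fix $z\in(\xi_m,\xi_{m+1})$. For $1\le i\le m$, consider the B-spline

$$
N_i(x)=(\xi_{i+m}-\xi_i)\sum_{r=0}^m\frac{(\xi_{i+r}-x)_+^{m-1}}{\prod_{0\le s\le m,\,s\ne r}(\xi_{i+r}-\xi_{i+s})}.
$$

We use the following standard facts (de Boor, 2001, Chapter IX). Each $N_i$ is nonnegative and vanishes outside $[\xi_i,\xi_{i+m}]$, and $\sum_iN_i\le1$. For $x\in(\xi_m,\xi_{m+1})$, Marsden's identity holds:

$$(u-x)^{m-1}=\sum_{i=1}^mN_i(x)\prod_{r=1}^{m-1}(u-\xi_{i+r}).$$

Compare powers of $u-z$. For each $j<m$, this expresses $(x-z)^j$ near $z$ as a combination of the $N_i$ with coefficients at most $\ell^j$ in absolute value.

The derivative $N_i^{(m)}$ consists of point masses at the $\xi_{i+r}$, with signs $(-1)^r$. We smooth these as follows. Within distance $\delta$ of any switch, Lemma A.2 provides a set of positive measure on which $g^{(m)}\le0$ and one on which $g^{(m)}\ge0$. In the formula for $N_i$, replace each $\xi_{i+r}$ by an independent uniform draw from the first set if $r$ is even, and from the second if $r$ is odd. Let $\tilde N_i\ge0$ be the expectation.

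For small $\delta$, the function $\tilde N_i^{(m)}$ is bounded. It is positive only where $g^{(m)}\le0$ and negative only where $g^{(m)}\ge0$. As $\delta\to0$, $\tilde N_i\to N_i$ uniformly, and their polynomial pieces near $z$ converge. Those pieces therefore form a basis of the polynomials of degree below $m$.

Let $F_-(x)=g_a(x)$ and $F_+(x)=g_{\check b}(h-x)$. Choose $\gamma_i$ so that $\sum_i\gamma_i\tilde N_i$ and $F_--F_+$ have the same jet at $z$. Define

$$
F=\begin{cases}F_-+\sum_i\max(-\gamma_i,0)\tilde N_i&\text{on }[0,z],\\ F_++\sum_i\max(\gamma_i,0)\tilde N_i&\text{on }[z,h].\end{cases}
$$

The two expressions have the same jet at $z$. The function $F$ is nonnegative and has end jets $a$ and $b$. By the sign property of the $\tilde N_i^{(m)}$, the function $(1-\lambda)g+\lambda F$ is a nonnegative bridge for small $\lambda>0$. Minimality gives

$$A\le\int_0^h F\le B_\infty+\sum_i|\gamma_i|\int\tilde N_i.$$

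By Lemma 3, $\tau(a),\tau(\check b)\le C$, so the jets of $F_\pm$ are bounded by $C$. Hence the limits of the $\gamma_i$ as $\delta\to0$ are bounded by $C$. The claim follows because $\sum_i\int N_i\le\ell$. $\square$

**Lemma A.4.** *(a) For each $\ell\in(0,1/2]$, there is a nonnegative bridge with at most $C\log(1/\ell)$ pieces and area at most $A+C\ell$.*

*(b) If $A\ne B_\infty$, then $g$ has at most $C\log(2/|A-B_\infty|)$ switches.*

**Proof.** Fix $\ell\in(0,1/2]$. Let $p$ and $q$ be the first and last points of $[0,h]$ with $\rho_g\le\ell$. If there are none, let $p=q$ minimize $\rho_g$ on $[0,h]$. In either case, $\rho_g(x)\ge\max(\ell,\rho_g(p))$ for $0\le x<p$.

Set $x_0=0$ and $x_{i+1}=x_i+\rho_g(x_i)/6$ as long as $x_i<p$. Let $S_i=\int_{x_i}^pg$. Minimality and Lemma A.1(c) give $S_i\le C\rho_g(x_i)^{m+1}$. If $x_{i+1}\le p$, Lemma A.1(a) gives $S_i-S_{i+1}\ge c\rho_g(x_i)^{m+1}$. For every such step,

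$$S_{i+1}\le(1-c)S_i,\qquad S_i\ge c\ell^{m+1}.$$

Since $S_0\le1$, there are at most $C\log(1/\ell)$ steps. Each contains at most $m-1$ zeros of $g$. By Lemma A.2, $g$ has at most $C\log(1/\ell)$ switches in $[0,p]$. By reflection, the same bound holds in $[q,h]$.

(a) If $p=q$, use $g$ itself. Otherwise, replace it on $[p,q]$ by the bridge in Lemma A.1(c).

(b) Take $\ell$ to be a sufficiently small constant times $|A-B_\infty|$. If $p=q$, we are done. Otherwise $\rho_g(p)\le\ell$. Cut $g$ at $p$ and continue each part down to zero by Lemma A.1(b). This gives $B_\infty\le A+C\ell^{m+1}$, so our choice of $\ell$ forces $A>B_\infty$.

By Lemma A.3 and the choice of $\ell$, every interval of length $\ell$ then has fewer than $2m$ switches. Each such interval inside $[p,q]$ contains a subinterval of length $\ell/2m$ on which $\pm m!\,g$ is a monic polynomial of degree $m$. By the Korkine–Zolotareff bound, it carries area at least $c\ell^{m+1}$. Lemma A.1(c) and minimality give $\int_p^qg\le C\ell^{m+1}$. Therefore $q-p\le C\ell$, and $[p,q]$ contains at most $C$ switches. $\square$

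We now prove the theorem. The "if" direction is Lemma 1. For the converse, rescale so that $M=B+B_\infty=1$, and let $\Delta=|B-B_\infty|=\exp(-\Lambda)$. Take $h\in\mathcal H$, so that $A=A^+(h)\le B$.

**Case I:** $A\le B-\Delta/2$. Apply Lemma A.4(a) with $\ell=c\Delta$.

**Case II:** $A>B-\Delta/2$. Then $|A-B_\infty|>\Delta/2$, and Lemma A.4(b) applies.

In both cases, there is a nonnegative bridge with area at most $B$ and at most $C(1+\Lambda)$ pieces. A convex combination of it and $\overline g_h$ has area exactly $B$ and at most $m$ additional pieces.

For fixed $N$, the existence of such a bridge is a statement made of polynomial inequalities and real quantifiers. By the Tarski–Seidenberg theorem (Bochnak et al., 1998), it is equivalent to a finite Boolean combination of polynomial inequalities in $(h,a,b,B,M)$ with integer coefficients. Since $\mathcal H$ is closed, the last claim follows. $\square$

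### A.6 Limits to Closed Forms - Proof of Theorem 3

**Lemma A.5.** *Let $m\ge3$, and let $v\ne0$ be viable with $v_1=v_0v_2=0$. The zeros of $g_v$ in $(0,\tau(v))$ form an infinite sequence $z_1<z_2<\cdots$ that converges to $\tau(v)$. Moreover, $\int_{z_n}^\infty g_v\ge C^{-n}V(v)$.*

**Proof.** By Lemmas 3 and A.1(a), $g_v$ has a first positive zero $z_1$. We claim that, for all such $v$,

$$\rho_{g_v}(z_1)\ge cz_1.\tag{A.2}$$

Suppose not. After rescaling to $M=z_1=1$, there are minimizers $g_n$ that are positive on $(0,1)$, with $g_n'(0)=g_n(0)g_n''(0)=0$ and $Jg_n(1)\to0$. Each has at most $m$ switches in $(0,1)$. Pass to a subsequence along which the switches converge and the sign pattern is constant. The limit $g\ge0$ on $[0,1]$ has finitely many switches and zeros, and it satisfies $|g^{(m)}|=1$ and $Jg(1)=0$.

Let $z$ be the last zero of $g$ in $(0,1)$, or $z=0$ if there is none. At $z$, either $g=g'=0$ or $g'=g''=0$. If $g$ had at most one switch in $(z,1)$, then for some $\sigma>0$,

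$$m!\,g(1-s)=s^m-2(s-\sigma)_+^m,\qquad 0\le s\le1-z.$$

At $s=1-z$, we would have $s^r=2(s-\sigma)_+^r$ for two consecutive integers $r\ge m-2\geq 1$. That is impossible, so there are switches $\xi_1<\xi_2$ in $(z,1)$.

Choose $\alpha_1,\alpha_2$ with $\sum_i\alpha_i(1-\xi_i)^{m-1}>0>\sum_i\alpha_i(1-\xi_i)^m$. Near $\xi_i$, choose a short closed interval $I_i\subset(z,1)$ that avoids the limits of the switches and on which $g^{(m)}=-\operatorname{sign}\alpha_i$. Define $D$ by $JD(0)=0$ and $D^{(m)}=\sum_i\alpha_i\mathbb I_{I_i}/|I_i|$.

If the $I_i$ are close enough to the $\xi_i$, then $D(1)>0>\int_0^1D$. Fix a small $\delta>0$ such that $D>0$ on $[1-\delta,1+\delta]$ and $\int_0^{1+\delta}D<0$.

Let $\tilde g_n$ equal $g_n$ on $[0,1]$ and $P_{Jg_n(1)}(x-1)$ beyond. Let $\chi$ be a cutoff that equals one on $[0,1]$ and zero beyond $1+\delta$. For a small fixed $\lambda>0$ and all large $n$, the function $G_n=\chi(\tilde g_n+\lambda D)$ has the following properties.

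- It belongs to $\mathcal W$. On $I_i$, the perturbation opposes the sign of $g_n^{(m)}$. Beyond $1$, its $m$th derivative is $O(\lambda)+o(1)$.
- It is nonnegative. Before $I_1$, $D=0$. From $I_1$ to $1-\delta$, $g$ is bounded away from zero. On $[1-\delta,1+\delta]$, $\lambda D$ is bounded away from zero and $\tilde g_n\ge-o(1)$.
- Its area is at most $\int_0^1g_n+\lambda\int_0^{1+\delta}D+o(1)<\int_0^1g_n$.

This contradicts the optimality of $g_n$ and proves (A.2).

The jet at $z_1$ is thus nonzero and again satisfies the hypotheses, so the argument repeats indefinitely. The limit of the $z_n$ has a zero jet by Rolle's theorem, and hence equals $\tau(v)$. With $z_0=0$, Taylor's inequality and (A.2) give $\rho_{g_v}(z_{n-1})\le C\rho_{g_v}(z_n)$. The area bound follows from (A.1). $\square$

The examples below use one construction. If $B>0$ and $V(\check a)+B+V(b)\le1$, then $(a,b,B)$ comes from a distribution that satisfies Assumption 1. Use the density $g_{\check a}(k-y)$ below $k$ and $g_b(y-k)$ above $k$. Place any remaining mass further out, in a nonnegative bridge from $0$ to $0$.

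**Part (i).** Let $a=(\alpha,0,\dots,0)$ with $\alpha>0$ and $2V(a)\le1$, and write $g=g_a$. For $n\ge1$, choose $h\in(z_n,z_{n+1})$, $b=Jg(h)$, and $B=\int_0^hg$. The construction applies because $\check a=a$ and $B+V(b)=V(a)$. The resulting distribution is generated by the model with $\varepsilon=h/(s_0-s_1)$.

The restriction of $g$ to $[0,h]$ is minimal, so it is the only nonnegative bridge with length $h$ and area $B$. It has $n$ zeros and vanishes on no interval, so it needs at least $n/m$ pieces.

The even extension of $g$ shows that $V(\check b)\le2V(a)$, and hence $B+B_\infty\le4V(a)$. Also $B_\infty-B\ge V(a)-B\ge C^{-n-1}V(a)$. Therefore $\Lambda\le Cn$, which gives the lower bound on $N$. Since $n/m\to\infty$, Theorem 2 implies $\Lambda\to\infty$.

**Part (ii).** Wilkie (1996) shows that any subset of $\mathbb R$ defined by a statement of the kind allowed in a closed-form criterion is a finite union of points and intervals. Suppose a criterion exists.

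Let $\mathcal K$ be the set of jets $v$ with $v_0>0$ and $\rho(v)\le\rho_0$ such that $v$ and $\check v$ are viable. Membership in $\mathcal K$ is a statement of the allowed kind. Choose $\rho_0>0$ so that $V(v),V(\check v)\le1/3$ on $\mathcal K$. Every triple in $\mathcal K\times\mathcal K\times(0,1/3]$ then comes from a distribution, so the criterion is correct on all such triples.

Take $a=(\alpha,0,\dots,0)$, with $\alpha>0$ so small that $2V(a)\le1/3$ and $\rho_{g_a}\le\rho_0$ everywhere. Write $\tau=\tau(a)$. By Theorem 1(ii) and Lemma A.2,

$$G(x)=g_a(x)+g_a(2\tau-x)$$

is the only nonnegative bridge from $a$ to $a$ with length $2\tau$ and area $2V(a)$.

Consider the following statement about $x\in(0,2\tau)$: there exist $v\in\mathcal K$ and $B_1,B_2>0$ with $B_1+B_2=2V(a)$ such that the criterion accepts both $(a,v,B_1,x)$ and $(v,a,B_2,2\tau-x)$.

If the statement holds, the two bridges join to form $G$, so $G(x)=v_0>0$. If $G(x)>0$, the statement holds with $v=JG(x)$. It therefore defines the set $\{x\in(0,2\tau):G(x)>0\}$. That set has infinitely many components by Lemma A.5, which contradicts Wilkie's theorem.

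**Part (iii).** Let $m=3$, $a=b=(0,0,\gamma)$, and $B=B_\infty=2V(a)$. These data come from a distribution when $\gamma>0$ is small. Rescale so that $M=\gamma=1$. We find two sequences that converge to $h_\infty$ from below, one outside $\mathcal H$ and one inside it.

*Step 1: a sufficient condition for minimality.* Consider a pair $(G,\phi)$ on $[0,\infty)$ such that

$$
JG(0)=0,\quad G\ge0,\quad G'''=\operatorname{sign}\phi,\quad \phi(x)=x+\frac{x^3}6-\sum_i\frac{\nu_i}2(x-\zeta_i)_+^2,\tag{A.3}
$$

where the sum is finite, $\nu_i\ge0$, and each $\zeta_i$ is a zero of $G$. Then $G$ has finitely many switches and zeros. Let $\zeta$ be its last zero.

Extend $G$ evenly and $\phi$ oddly. As a distribution, $\phi'''=1-\pi$, where $\pi$ is a nonnegative measure on the zeros of $G$. Suppose $\zeta>0$, and let $G+D$ be another nonnegative bridge on $[-\zeta,\zeta]$ with the same end jets. Then $D\ge0$ on the zeros of $G$, and $\phi D'''\le0$. Integration by parts gives

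$$\int D=\int D\,d\pi-\int\phi D'''\ge0 .$$

So $G$ is minimal on $[-\zeta,\zeta]$. In particular, $G''(\zeta)>0$, since otherwise the zero function would be a bridge.

*Step 2: pairs with arbitrarily many zeros.* Start with $G=x^3/6$ and an empty sum. Given a pair satisfying (A.3) and $\nu\ge0$, let $\phi_\nu=\phi-\nu(x-\zeta)_+^2/2$. Let $G_\nu$ have a zero jet at $0$ and third derivative $\operatorname{sign}\phi_\nu$. It agrees with $G$ on $[0,\zeta]$ and depends continuously on $\nu$, locally in $C^2$.

Uniformly over bounded $\nu$, the function $G_\nu$ is positive just to the right of $\zeta$. This follows from $G''(\zeta)>0$, or from $\phi'(0)=1$ if $\zeta=0$. It is also positive for all large $x$, again uniformly, because $G_\nu'''=1$ there. Hence the set of $\nu$ with $G_\nu>0$ on $(\zeta,\infty)$ is open in $[0,\infty)$, and it contains $0$.

As $\nu\to\infty$, $G_\nu(\zeta+x)\to G''(\zeta)x^2/2-x^3/6$, which takes negative values. So there is a first $\nu$ outside that set. At this value, $G_\nu$ is nonnegative and has a zero beyond $\zeta$. The new pair satisfies (A.3) and has more zeros.

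*Step 3: lengths outside $\mathcal H$.* Rescale the bridges from Steps 1 and 2 so that both end jets equal $a$. We obtain minimal bridges of lengths $h_n$, with finite numbers of switches that tend to infinity. Each is symmetric and has a zero jet at its midpoint.

The left half of each bridge, extended by zero, is feasible in (4) and differs from $g_a$ by Lemma A.5. Therefore $A^+(h_n)>B_\infty$. It follows that $h_n\notin\mathcal H$ and $h_n<h_\infty$.

The areas $A^+(h_n)$ are bounded because the lengths are. Lemma A.4(b), after a fixed rescaling, gives $A^+(h_n)\to B_\infty$. The left halves thus form a minimizing sequence for (4). By compactness, Fatou's lemma, and uniqueness, they converge to $g_a$. Hence $h_n\to2\tau(a)=h_\infty$.

*Step 4: lengths inside $\mathcal H$.* Consider the set of $h$ for which some bridge has area at least $B$. By Lemma 2 and the Tarski–Seidenberg theorem, it is a finite union of points and intervals. It contains every $h_n$, so it contains $(h_\infty-\delta,h_\infty)$ for some $\delta>0$.

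At each zero $z_n$ from Lemma A.5, $g_a'(z_n)=0$. Reflecting $g_a$ about $z_n$ therefore gives a nonnegative bridge of length $2z_n$ with area below $B_\infty$. By (5), $2z_n\in\mathcal H$ for all large $n$.

Both $h_n\notin\mathcal H$ and $2z_n\in\mathcal H$ converge to $h_\infty$ from below, so $\mathcal H$ has infinitely many components. $\square$
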